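\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}{}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp bounds on the primes of bad reduction\\ for systems of polynomial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

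\begin{document}
\maketitle

\begin{abstract}
Let $F_1,\dots,F_s$ be arbitrary polynomials in $\Z[X_1,\dots,X_n]$, of degree at most $d$ and height at most $h$. A prime $p$ is called good if the primitive Chow forms of the equidimensional components of their zero-set reduce to Chow forms of the equidimensional components of the zero-set modulo $p$. Elliott and Schost proved that all bad primes divide a nonzero integer of height $O(n^{14}shd^{3n+4})$.

We lower this bound to $(n+1)^2d^n\big(h+4\ln\binom{n+d}{n}\big)$. For $d\ge 2$ and $s\ge n$, we also show that the coefficient of $h$ is optimal up to a factor of at most $8$. The result is new even for systems with finitely many solutions, where the previous bound was of order $d^{3n+1}h$.
\end{abstract}

\section{Introduction}

Let $F_1,\dots,F_s$ be in $\Z[X_1,\dots,X_n]$ and let $V\subset\C^n$ be their zero-set. The equations may be redundant, they may generate a non-radical ideal, and $V$ may have components of several dimensions. For $r=0,\dots,n$, we write $V_r$ for the union of the $r$-dimensional irreducible components of $V$. Given a prime $p$, the reduced polynomials define a set $v\subset\overline{\F_p}^{\,n}$, from which we obtain $v_0,\dots,v_n$ in the same manner. This paper is about the primes for which these two decompositions fail to match.

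The comparison is made through Chow forms, which are recalled in Section~\ref{sec:chow}. Since $V_r$ is defined over $\Q$, it has a {\em primitive} Chow form $C_r$, that is, one whose coefficients are coprime integers. It is unique up to sign, and equal to $\pm1$ if $V_r$ is empty. Following Elliott and Schost~\cite{ElSc26}, we say that $p$ is {\em good} if $C_r \bmod p$ is a Chow form of $v_r$ for all $r$, and {\em bad} otherwise. For a good prime, $V_r$ and $v_r$ have the same degree for all $r$. In particular, if $V$ is finite, then so is $v$, with the same cardinality.

Sizes are measured by heights: $h(a)=\ln|a|$ for a nonzero integer $a$, and the height of a polynomial over $\Z$ is the largest height of a nonzero coefficient. Throughout, $n,s,d$ are positive integers, $h\ge0$, and
\[N=\binom{n+d}{n},\qquad\text{so that}\qquad \ln N\le\min\big(n\ln(d+1),\,d\ln(n+1)\big).\]

\begin{theorem}\label{theo:main}
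Suppose that $F_1,\dots,F_s\in\Z[X_1,\dots,X_n]$ have degree at most $d$ and height at most $h$. Then all bad primes divide a nonzero integer $\Delta$ with
\[h(\Delta)\le (n+1)^2\,d^n\,(h+4\ln N).\]
If $s<n$, they also divide a nonzero integer of height at most
\[(s+1)^2d^s(h+4\ln N)+2(n-s)(s+1)d^{s+1}\ln(n+1).\]
\end{theorem}

The term in $h$ cannot be improved by more than an absolute constant. To state this, let $\beta(n,s,d,h)$ be the largest value of $\sum_{p\text{ bad}}\ln p$ over all systems as in Theorem~\ref{theo:main}.

\begin{theorem}\label{theo:lower}
Fix $n$, $s$ and $d\ge2$, and let $m=\min(n,s)$. Then
\[\frac{m(m+1)}2\,(d-1)d^{m-1}\le\liminf_{h\to\infty}\frac{\beta(n,s,d,h)}h\le\limsup_{h\to\infty}\frac{\beta(n,s,d,h)}h\le(m+1)^2d^m.\]
\end{theorem}

The ratio of the two outer terms is at most $8$, and it tends to $2$ as $m$ and $d$ grow. Proposition~\ref{prop:uniform} shows that the factor $d^n$ is already needed when $h$ is polynomial in $n$ and $d$.

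The closest earlier result is the main theorem of~\cite{ElSc26}, which has the same hypotheses and conclusion as Theorem~\ref{theo:main}, with $h(\Delta)\in O(n^{14}shd^{3n+4})$. It was motivated by modular algorithms that tolerate a limited number of unlucky primes. When $V$ is finite, D'Andrea, Ostafe, Shparlinski and Sombra~\cite[Theorem~2.1]{DOSS19} had shown that the number of solutions is preserved modulo all primes that do not divide an integer of height at most
\[(11n+4)d^{3n+1}h+(55n+99)\ln((2n+5)s)\,d^{3n+2}.\]
In both results, Theorem~\ref{theo:main} replaces the exponent $3n+O(1)$ by $n$ and removes the dependence on $s$. When $V$ is empty, a bound of order $d^nh$ was already known, as a consequence of the arithmetic Nullstellensatz~\cite{DKS13}.

Other properties of the reduction have been studied as well. Ern\'e~\cite{Erne00} and Liu~\cite{Liu21} bound the primes at which a given projective variety becomes reducible, respectively non-reduced. Garg, Oliveira and Saxena~\cite{GOS25} consider dimension and irreducibility. Becker and Breuillard (see~\cite[Theorem~2.1]{BeBr26}) control the irreducible decomposition, with a bound $O_n(d^{O_n(1)}h)$ whose exponent is not specified.

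The proofs in~\cite{DOSS19,ElSc26} apply further elimination steps to polynomials whose degrees are already of order $d^n$. We use instead a single resultant for each dimension, formed from a perturbation of the input equations, and we keep its coefficient of lowest order in the perturbation parameter. This device comes from the generalized characteristic polynomials of Canny~\cite{Canny90} and the work of Ierardi~\cite{Ierardi89}; see~\cite{AGS26} for a recent use. For plane curves, the idea that the discriminant governs the reduction of Puiseux expansions appears in the work of Dwork and Robba~\cite{DwRo79} and of Poteaux and Rybowicz~\cite{PoRy12}. Our main step is Proposition~\ref{prop:local}, which combines this idea with Grothendieck's connectedness theorem. It shows that the lowest-order coefficient controls the isolated solutions even when they are multiple, and even in the presence of components of positive dimension.

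\begin{remark}
We do not claim that the term $\ln N$ in Theorem~\ref{theo:main} is optimal. Also, as in~\cite{ElSc26}, an irreducible component of $V$ is allowed to become reducible modulo a good prime.
\end{remark}

\section{On resultants}\label{sec:res}

Let $H_0,\dots,H_n$ be forms in $X_0,\dots,X_n$ of prescribed degrees $d_0,\dots,d_n\ge1$. Their resultant $\Res(H_0,\dots,H_n)$ is a universal polynomial over $\Z$ in their coefficients. Over a field, it vanishes exactly when the forms have a common projective zero over the algebraic closure~\cite{Jouanolou91}.

\subsection{Size}

For a polynomial $H$ over $\C$, let $\|H\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. The following is the dense case of Sombra's estimate~\cite[Lemma~1.3]{Sombra04}.

\begin{fact}\label{fact:sombra}
For forms $H_0,\dots,H_n$ as above with complex coefficients,
\[|\Res(H_0,\dots,H_n)|\le\prod_{i=0}^n\|H_i\|^{\prod_{j\ne i}d_j}.\]
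\end{fact}

\subsection{Resultants with a Jacobian}

\begin{lemma}\label{lemma:etale}
Let $R$ be a Noetherian ring, let $G_0,\dots,G_n\in R[X_0,\dots,X_n]$ be forms of positive degrees, and set
\[J=\det(\partial G_i/\partial X_j)_{1\le i,j\le n},\qquad g_i=G_i(1,X_1,\dots,X_n).\]
If $\Res(G_0J,G_1,\dots,G_n)$ is a unit in $R$, then $B=R[X_1,\dots,X_n]/(g_1,\dots,g_n)$ is a finite \'etale $R$-algebra, and $g_0$ is a unit in $B$.
\end{lemma}

\begin{proof}
Let $Z\subset\PP^n_R$ be the subscheme defined by $G_1,\dots,G_n$. By assumption, $G_0J$ vanishes at no geometric point of $Z$. Suppose that $x=(0:x_1:\cdots:x_n)$ is such a point. Euler's identity gives $\sum_{j=1}^nx_j\,\partial G_i/\partial X_j(x)=0$ for $i=1,\dots,n$. Hence $J(x)=0$, a contradiction.

Thus $Z$ lies in the chart $X_0\ne0$, and $Z=\Spec B$. Being both projective and affine over $R$, it is finite. Finally, $g_0$ and the Jacobian determinant of $g_1,\dots,g_n$ belong to no prime ideal of $B$. They are therefore units, and $B$ is \'etale by the Jacobian criterion.
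\end{proof}

\section{The Chow forms}\label{sec:chow}

\subsection{Basic properties}

Let $\K$ be a field, and let $Y\subset\Kbar^n$ be equidimensional of dimension $r$ and degree $D$. Take blocks of indeterminates $\bm U_k=(U_{k,0},\dots,U_{k,n})$, for $k=0,\dots,r$, each of which stands for a hyperplane in $\PP^n$. A {\em Chow form} of $Y$ is a squarefree polynomial in $\Kbar[\bm U_0,\dots,\bm U_r]$ that vanishes exactly when the $r+1$ hyperplanes have a common point on the projective closure of $Y$. For $Y=\emptyset$, we set $D=0$ and the Chow forms are the nonzero constants. The next two facts hold in any characteristic; see~\cite[Chapter~X]{HoPe52} and~\cite[Section~3]{ElSc26}.

\begin{fact}\label{fact:chow}
A Chow form of $Y$ is homogeneous of degree $D$ in each block. Its irreducible factors are Chow forms of the irreducible components of $Y$, so each of them involves $\bm U_0$. It remains a Chow form of $Y$ over any algebraically closed extension of $\Kbar$.
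\end{fact}

\begin{fact}\label{fact:generic}
Consider $r$ hyperplanes whose coefficients lie in an algebraically closed extension of $\Kbar$ and are algebraically independent over $\K$. Their intersection meets $Y$ in exactly $D$ points. It avoids every algebraic subset of $\PP^n$ of dimension less than $r$ that is defined over $\Kbar$.
\end{fact}

\subsection{Generic sections}

We now recover a Chow form of the $r$th equidimensional component from the isolated solutions of a square system. Take $F_1,\dots,F_s$ in $\K[X_1,\dots,X_n]$, with zero-set $V$, and write $n=c+r$ with $c,r\ge0$. Let $\Omega\supset\Kbar$ be an algebraically closed field containing elements
\[\lambda_{i,j}\quad(0\le i\le c,\ 1\le j\le s),\qquad u_{k,j}\quad(1\le k\le r,\ 0\le j\le n)\]
that are algebraically independent over $\K$. We write $\bm u$ for the family of all $u_{k,j}$, and we set
\begin{equation}\label{eq:P}
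P_i=\sum_{j=1}^s\lambda_{i,j}F_j\quad(0\le i\le c),\qquad P_{c+k}=u_{k,0}+\sum_{j=1}^nu_{k,j}X_j\quad(1\le k\le r).
\end{equation}
For a point $x=(x_1,\dots,x_n)$, let $\ell_x=U_{0,0}+x_1U_{0,1}+\cdots+x_nU_{0,n}$.

\begin{lemma}\label{lemma:section}
Let $E$ be the set of isolated points of $V(P_1,\dots,P_n)\subset\Omega^n$ at which $P_0$ vanishes. Then $|E|=\deg V_r$, and for any Chow form $C$ of $V_r$, there is a nonzero $\gamma\in\Omega$ such that
\[C(\bm U_0,\bm u)=\gamma\prod_{x\in E}\ell_x.\]
\end{lemma}

\begin{proof}
All algebraic sets are taken in $\Omega^n$. Let $W=V(P_1,\dots,P_n)$, and let $L=V(P_{c+1},\dots,P_n)$, an affine subspace of dimension $c$. For $0\le i\le c$, let $\Omega_i$ be the algebraic closure in $\Omega$ of the field generated over $\K$ by $\bm u$ and the coefficients $\lambda_{i',j}$ with $1\le i'\le i$.

We claim that the irreducible components of $L\cap V(P_1,\dots,P_i)$ not contained in $V$ have dimension at most $c-i$. This is clear for $i=0$. For $i<c$, such a component is defined over $\Omega_i$, so it has a point $y\in\Omega_i^n$ outside $V$. Since the $\lambda_{i+1,j}$ are algebraically independent over $\Omega_i$, we have $P_{i+1}(y)\ne0$. Intersecting with $V(P_{i+1})$ thus lowers the dimension, and the claim follows by induction. For $i=c$, it says that $W$ is the union of $V\cap L$ and a finite set.

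An isolated point of $W$ has coordinates in $\Omega_c$, and the $\lambda_{0,j}$ are algebraically independent over this field. Hence $P_0$ vanishes at such a point if and only if all $F_j$ do. It follows that $E$ is the set of isolated points of $V\cap L$.

By Fact~\ref{fact:generic}, $L$ avoids $V_{r'}$ for $r'<r$, as well as $V_r\cap V_{r'}$ for $r'>r$. For $r'>r$, the set $V_{r'}\cap L$ has no isolated point, since it is cut out in $V_{r'}$ by $r$ equations. Therefore $E=V_r\cap L$, and this set has $\deg V_r$ elements.

Fact~\ref{fact:generic} also shows that the projective closures of $L$ and $V_r$ do not meet at infinity. So $C(\bm U_0,\bm u)$ is a form of degree $|E|$ whose zero-set is the union of the $|E|$ distinct hyperplanes $\ell_x=0$, for $x\in E$. This gives the factorization.
\end{proof}

\section{Isolated points over a discrete valuation ring}\label{sec:local}

In this section, $\OO$ is a complete discrete valuation ring with uniformizer $\pi$. Its fraction field $K$ has characteristic zero, and its residue field $\kappa$ is algebraically closed. A bar over an object with coefficients in $\OO$ denotes its reduction modulo $\pi$. We set $A=\OO[[T]]$, a complete regular local ring of dimension two.

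\subsection{Two classical tools}

The first tool is a special case of the absolute Abhyankar lemma~\cite[Exp.~XIII, \S5]{SGA1}. We recall how it is derived, in order to make clear that no condition on the characteristic of $\kappa$ is needed.

\begin{lemma}\label{lemma:abhyankar}
Let $B$ be a finite \'etale $A[1/T]$-algebra. There exist $e\ge1$ and $\nu\ge0$ such that, with $A'=\OO[[\tau]]$ and $T=\tau^e$, the algebra $B\otimes_AA'$ is isomorphic to $A'[1/\tau]^\nu$.
\end{lemma}

\begin{proof}
The discrete valuation ring $A_{(T)}$ has residue field $K$, of characteristic zero, so $B$ is tamely ramified over it. Let $e$ be a common multiple of the ramification indices, and let $B'$ be the integral closure of $A'$ in $B\otimes_AA'$. This is a product of normal domains that are finite over $A'$, and $B'[1/\tau]=B\otimes_AA'$.

By Abhyankar's lemma for discrete valuation rings~\cite[Exp.~X, 3.6]{SGA1}, $B'$ is \'etale over the prime $(\tau)$. It is \'etale over the other primes of height one by assumption. The Zariski--Nagata purity theorem~\cite[Exp.~X, 3.1]{SGA1} states that a finite normal cover of a regular scheme which is \'etale in codimension one is \'etale. Hence $B'$ is finite \'etale over $A'$. As $A'$ is a complete local ring with algebraically closed residue field, $B'\simeq A'^{\,\nu}$ for some $\nu$.
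\end{proof}

The second tool is Grothendieck's connectedness theorem~\cite[Exp.~XIII, 2.1]{SGA2}; see also~\cite[Theorem~3.3]{HoHu94}.

\begin{fact}\label{fact:connected}
Let $(R,\fm)$ be a regular local ring of dimension $n+2$, and let $I\subset\fm$ be an ideal generated by $n$ elements. Then $\Spec(R/I)-\{\fm\}$ is connected.
\end{fact}

The references prove this for complete local domains. The form above follows, because the completion $\widehat R$ is a domain and the punctured spectrum of $\widehat R/I\widehat R$ maps onto that of $R/I$.

\subsection{Reduction of isolated points}

\begin{proposition}\label{prop:local}
Let $g_0,\dots,g_n$ be in $A[X_1,\dots,X_n]$, and let $P_i\in\OO[X_1,\dots,X_n]$ be the value of $g_i$ at $T=0$. Suppose that
\[B=A[1/T][X_1,\dots,X_n]/(g_1,\dots,g_n)\]
is finite \'etale over $A[1/T]$, and that $g_0$ is a unit in $B$. Set $W=V(P_1,\dots,P_n)\subset\overline K^n$ and $w=V(\bar P_1,\dots,\bar P_n)\subset\kappa^n$. Then:
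\begin{enumerate}
\item every isolated point of $W$ lies in $\OO^n$;
\item $x\mapsto\bar x$ is a bijection from the isolated points of $W$ to those of $w$;
\item for an isolated point $x$ of $W$, we have $P_0(x)=0$ if and only if $\bar P_0(\bar x)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Substituting $\tau^e$ for $T$ affects neither the assumptions nor the polynomials $P_i$. By Lemma~\ref{lemma:abhyankar}, we may thus assume that $B\simeq A[1/T]^\nu$. The $\nu$ projections are given by solutions $\xi_1,\dots,\xi_\nu\in A[1/T]^n$ of the equations $g_1=\cdots=g_n=0$.

Write $\bm X=(X_1,\dots,X_n)$, $S=A[\bm X]$ and $I=(g_1,\dots,g_n)\subset S$. Let $\fq_j$ be the kernel of the evaluation map $S\to A[1/T]$ at $\xi_j$. The description of $B$ gives the following property.
\begin{itemize}
\item[$(*)$] The minimal primes of $I$ that do not contain $T$ are $\fq_1,\dots,\fq_\nu$. A prime of $S$ that contains $I$ but not $T$ contains exactly one of them.
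\end{itemize}

\medskip\noindent{\em Step 1: integrality.}
Let $x$ be an isolated point of $W$, and let $\fp$ be the kernel of the map $S\to\overline K$ given by $T\mapsto0$ and $\bm X\mapsto x$. This prime has height $n+1$. Because $x$ is isolated, it is minimal over $I+(T)$.

Let $\fq\subset\fp$ be a minimal prime of $I$. By Krull's theorem, $\fq$ has height at most $n$, so $\fq\ne\fp$, and therefore $T\notin\fq$. By $(*)$, $\fq=\fq_j$ for some $j$. Suppose that the $i$th coordinate of $\xi_j$ is not in $A$, and write it as $a/T^k$ with $k\ge1$, $a\in A$ and $a(0)\ne0$. Then $T^kX_i-a$ belongs to $\fq_j$ but not to $\fp$, which is impossible.

So $\xi_j\in A^n$ and $\fq_j=(\bm X-\xi_j)$. The inclusion $\fq_j\subset\fp$ now gives $x=\xi_j(0)\in\OO^n$, which proves the first item. We have also shown that
\begin{equation}\label{eq:branch}
\fq+(T)=(T,\bm X-x)=\fp\quad\text{for every minimal prime $\fq$ of $I$ contained in $\fp$.}
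\end{equation}

\medskip\noindent{\em Step 2: the point $\bar x$ is isolated, and reduction is injective.}
Keep $x$ and $\fp$ as above, and let $\fm=\fp+(\pi)$. Since $S/\fp=\OO$, the only primes containing $\fp$ are $\fp$ and $\fm$. In $\Spec(S_\fm/IS_\fm)$, let $Z_1$ be the union of the irreducible components that contain the point $\fp$, and let $Z_2$ be the union of the other ones.

By $(*)$, every prime in $Z_1\cap Z_2$ contains $T$. By~\eqref{eq:branch}, it is then equal to $\fp$ or $\fm$, and $\fp$ is not in $Z_2$. Thus $Z_1\cap Z_2\subset\{\fm\}$. The ring $S_\fm$ is regular of dimension $n+2$, so Fact~\ref{fact:connected} applies. As $Z_1-\{\fm\}$ is nonempty, $Z_2-\{\fm\}$ must be empty.

Hence $Z_1$ is the whole spectrum. By~\eqref{eq:branch} again, the only primes between $I+(T)$ and $\fm$ are $\fp$ and $\fm$. In particular, $\fm$ is minimal over $I+(T,\pi)$, which means that $\bar x$ is isolated in $w$. If $x'$ is an isolated point of $W$ with $\bar x'=\bar x$, the prime $(T,\bm X-x')$ lies between $I+(T)$ and $\fm$. It must be $\fp$, so $x'=x$.

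\medskip\noindent{\em Step 3: reduction is surjective.}
Let $y$ be an isolated point of $w$, and let $\fm$ be the kernel of the map $S\to\kappa$ given by $T\mapsto0$ and $\bm X\mapsto y$. It has height $n+2$ and is minimal over $I+(T,\pi)$. Choose a prime $\fp\subset\fm$ minimal over $I+(T)$. Its height is at most $n+1$, so $\fp\ne\fm$, and therefore $\pi\notin\fp$.

Since $\fm$ is minimal over $\fp+(\pi)$, the ring $S_\fm/\fp S_\fm$ has dimension one. As $S_\fm$ is regular, $\fp$ has height exactly $n+1$. Its image in $K[\bm X]$ thus generates a prime of height $n$, that is, a maximal ideal, and this ideal is minimal over $(P_1,\dots,P_n)$. In other words, $\fp$ is the prime attached in Step~1 to an isolated point $x$ of $W$. Then $(T,\bm X-x)\subset\fm$, so $\bar x=y$. The second item is proved.

\medskip\noindent{\em Step 4: the value of $P_0$.}
Let $x$ be an isolated point of $W$, and write $x=\xi_j(0)$ with $\xi_j\in A^n$, as in Step~1. The element $g_0(\xi_j)$ belongs to $A$ and is a unit in $A[1/T]$. Since $T$ is prime in $A$, this element is a power of $T$ times a unit of $A$. Its constant term $P_0(x)$ is therefore either zero or a unit of $\OO$, which gives the last item.
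\end{proof}

\section{The construction}

We return to $F_1,\dots,F_s$ in $\Z[X_1,\dots,X_n]$, of degree at most $d$ and height at most $h$. For each codimension $c\in\{0,\dots,n\}$, we construct an integer $\Delta_c$ that controls the component $V_r$, with $r=n-c$.

\subsection{A perturbed system}

Let $F_j^*=X_0^dF_j(X_1/X_0,\dots,X_n/X_0)$. We introduce indeterminates $T$ and $\bm\Lambda=(\Lambda_{i,j})_{0\le i\le c,\,1\le j\le s}$, and we write $\bm U=(\bm U_1,\dots,\bm U_r)$. Consider the forms
\begin{align*}
G_0&=\textstyle\sum_{j}\Lambda_{0,j}F_j^*+TX_0^d,\\
G_i&=\textstyle\sum_{j}\Lambda_{i,j}F_j^*+T(X_i^d-X_0^d)&&(1\le i\le c),\\
G_{c+k}&=U_{k,0}X_0+\cdots+U_{k,n}X_n&&(1\le k\le r).
\end{align*}
The determinant $J=\det(\partial G_i/\partial X_j)_{1\le i,j\le n}$ is a form of degree $c(d-1)$, so $G_0J$ has degree $\delta=(c+1)d-c\ge1$. We define
\[R_c=\Res(G_0J,G_1,\dots,G_n)\in\Z[\bm\Lambda,\bm U][T].\]

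\begin{lemma}
The polynomial $R_c$ is nonzero.
\end{lemma}

\begin{proof}
Set $\bm\Lambda=0$ and $T=1$, and specialize $\bm U$ so that $G_{c+k}=X_{c+k}$ for all $k$. At a common zero of $G_1,\dots,G_n$ in $\PP^n(\C)$, the coordinates $X_0,\dots,X_c$ are then all nonzero. Hence $G_0J=d^cX_0^d(X_1\cdots X_c)^{d-1}$ does not vanish there.
\end{proof}

We can therefore write
\[R_c=T^\mu\rho_c+(\text{terms of higher degree in }T),\qquad\rho_c\in\Z[\bm\Lambda,\bm U]-\{0\},\]
and we let $\Delta_c$ be the GCD of the coefficients of $\rho_c$.

\subsection{Reduction modulo $p$}

\begin{proposition}\label{prop:Delta}
If a prime $p$ does not divide $\Delta_c$, then $C_r\bmod p$ is a Chow form of $v_r$.
\end{proposition}

\begin{proof}
Let $\kappa$ be an algebraic closure of $\F_p(\bm\Lambda,\bm U)$, and let $\OO$ be its ring of Witt vectors. This ring satisfies the assumptions of Section~\ref{sec:local}, with $\pi=p$. Lift $\bm\Lambda,\bm U$ to families $\bm\lambda,\bm u$ of elements of $\OO$. A polynomial over $\Z$ that is nonzero modulo $p$ takes a unit value at $(\bm\lambda,\bm u)$. It follows that the entries of $\bm\lambda,\bm u$ are algebraically independent over $\Q$, and that $\rho_c(\bm\lambda,\bm u)$ is a unit in $\OO$. Hence $R_c(\bm\lambda,\bm u,T)$ is $T^\mu$ times a unit of $A=\OO[[T]]$.

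Let $g_i$ be obtained from $G_i$ by substituting $\bm\lambda,\bm u$ for $\bm\Lambda,\bm U$ and $1$ for $X_0$. Lemma~\ref{lemma:etale}, applied over $A[1/T]$, shows that $g_0,\dots,g_n$ satisfy the assumptions of Proposition~\ref{prop:local}. Their values at $T=0$ are the polynomials $P_i$ in~\eqref{eq:P}.

We use Lemma~\ref{lemma:section} twice. For $F_1,\dots,F_s$, with $\K=\Q$ and $\Omega=\overline K$, it gives a set $E$. For their reductions, with $\K=\F_p$, $\Omega=\kappa$ and the coefficients $\bar{\bm\lambda},\bar{\bm u}$, it gives a set $E'$. By Proposition~\ref{prop:local}, $E$ is contained in $\OO^n$ and reduction maps it bijectively onto $E'$. In particular, $V_r$ and $v_r$ have the same degree $D$.

Let $C'\in\overline{\F_p}[\bm U_0,\dots,\bm U_r]$ be a Chow form of $v_r$. Let $\gamma\in\Z[\bm U]$ and $\gamma'\in\overline{\F_p}[\bm U]$ be the coefficients of $U_{0,0}^D$ in $C_r$ and $C'$. Since $U_{0,0}$ has coefficient $1$ in every $\ell_x$, Lemma~\ref{lemma:section} reads
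\[C_r(\bm U_0,\bm u)=\gamma(\bm u)\prod_{x\in E}\ell_x,\qquad C'(\bm U_0,\bar{\bm u})=\gamma'(\bar{\bm u})\prod_{x\in E}\ell_{\bar x},\]
with $\gamma'\ne0$. The first equality has coefficients in $\OO$, so we can reduce it modulo $p$ and compare it with the second one. As $\bar{\bm u}=\bm U$, we obtain
\[\gamma'\,\bar C_r=\bar\gamma\,C'\quad\text{in }\overline{\F_p}[\bm U_0,\dots,\bm U_r].\]
Every irreducible factor of $C'$ involves $\bm U_0$ (Fact~\ref{fact:chow}), whereas $\gamma'$ does not. Hence $C'$ divides $\bar C_r$. The latter polynomial is nonzero because $C_r$ is primitive, and both are homogeneous of degree $(r+1)D$. They thus differ by a nonzero constant factor.
\end{proof}

\subsection{Quantitative aspects and proof of the main theorem}

\begin{lemma}\label{lemma:height}
With $M=N^3e^h$, we have
\[h(\Delta_c)\le\big((c+1)^2d^c-c^2d^{c-1}\big)\ln M+(n-c)(\delta+1)d^c\ln(n+1)+cd^c\ln d.\]
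\end{lemma}

\begin{proof}
We first remove the dependence on $s$. After renumbering, there is an $s'\le N$ such that $F_1,\dots,F_{s'}$ span the same vector space as $F_1,\dots,F_s$. The resultant $R_c$ depends on $\bm\Lambda$ only through the combinations $\sum_j\Lambda_{i,j}F_j$. So any value that $\rho_c$ takes at a complex point is also taken at a point where $\Lambda_{i,j}=0$ for all $i$ and all $j>s'$. Let $R'_c$ be obtained from $R_c$ by setting these variables to zero. Then some nonzero coefficient of $\rho_c$ is also a coefficient of $R'_c$. By Cauchy's inequality, $\Delta_c$ is at most the maximum of $|R'_c|$ over the points whose coordinates all have modulus one.

At such a point, since $N\ge2$, we have
\[\|G_i\|\le N^2e^h+2\le M\quad(0\le i\le c),\qquad\|G_{c+k}\|\le n+1\quad(1\le k\le r).\]
A form $G$ of degree $e$ satisfies $\sum_j\|\partial G/\partial X_j\|\le e\|G\|$. Expanding the determinant gives $\|J\|\le(dM)^c(n+1)^r$. Fact~\ref{fact:sombra} now yields
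\[h(\Delta_c)\le d^c\ln\big(M(dM)^c(n+1)^r\big)+c\,\delta d^{c-1}\ln M+r\,\delta d^c\ln(n+1).\]
The coefficient of $\ln M$ is $(c+1)d^c+c\delta d^{c-1}=(c+1)^2d^c-c^2d^{c-1}$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $m$ be either $n$ or $\min(n,s)$, and set $\Delta=\Delta_0\cdots\Delta_m$. For $r<n-m$, both $V_r$ and $v_r$ are empty by Krull's theorem, whatever the prime $p$. Proposition~\ref{prop:Delta} takes care of the other dimensions, so all bad primes divide $\Delta$.

It remains to add the bounds of Lemma~\ref{lemma:height} for $c=0,\dots,m$. The coefficients of $\ln M$ telescope to $(m+1)^2d^m$. For the other terms, write $a_c=cd^c$ and $q=1+d+\cdots+d^m$. We have $(\delta+1)d^c=a_{c+1}-a_c+d^c$, and summation by parts gives
\[\sum_{c=0}^m(n-c)(a_{c+1}-a_c+d^c)=(n-m)a_{m+1}+nq.\]
Using $\sum_{c\le m}a_c\le mq$ and $q\le a_{m+1}$, we deduce that
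\[h(\Delta)\le(m+1)^2d^m\ln M+2(n-m)a_{m+1}\ln(n+1)+mq\ln((n+1)d).\]

The last term is at most $(m+1)^2d^m\ln N$. Indeed, for $d=1$ it equals $m(m+1)\ln N$. For $d\ge2$, we have $q\le2d^m$ and $(n+1)d\le N^2$, and we conclude with $4m\le(m+1)^2$. Since $\ln M=h+3\ln N$, we arrive at
\[h(\Delta)\le(m+1)^2d^m(h+4\ln N)+2(n-m)(m+1)d^{m+1}\ln(n+1).\]
The two statements of the theorem are the cases $m=n$ and $m=s<n$.
\end{proof}

\section{Lower bounds}

A large resultant or discriminant is not enough to give a lower bound on $\beta$, because its prime factors could be repeated many times. We will therefore estimate radicals: $\rad(a)$ denotes the product of the primes dividing the nonzero integer $a$.

\subsection{Large heights}

We use a result of Shparlinski~\cite[Theorem~4]{Shparlinski10}, and the sieve of Ekedahl~\cite{Ekedahl91} in the form given by Poonen~\cite[Lemma~5.1]{Poonen03}.

\begin{fact}\label{fact:det}
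Fix $k\ge2$. Uniformly in $a\in\Z$, there are $O(Q^{k^2-k}\ln Q)$ integer matrices of size $k\times k$ with determinant $a$ and entries at most $Q$ in absolute value, for $Q\ge2$.
\end{fact}

\begin{fact}\label{fact:sieve}
Let $f,g$ be polynomials over $\Z$ in $l$ variables that are coprime over $\Q$, and let $\eta>0$. There exists $p_0$ such that, for all large $Q$, the values of $f$ and $g$ have a common prime factor $p\ge p_0$ for at most $\eta Q^l$ points of $\{1,\dots,Q\}^l$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
The upper bound follows from Theorem~\ref{theo:main}. For the lower bound, fix $\varepsilon\in(0,1)$, and set $k=m+1$ and $Q=\lfloor e^{h/d}/k\rfloor$. Implied constants below may depend on $m,d,\varepsilon$.

Let $L_{i,j}$, for $1\le i\le m$ and $1\le j\le d$, be polynomials of degree one in $X_1,\dots,X_m$. We choose their coefficients independently and uniformly in $\{1,\dots,Q\}$. Set $F_i=L_{i,1}\cdots L_{i,d}$ for $i\le m$, and $F_i=F_1$ for $m<i\le s$. Then $\|F_i\|\le(kQ)^d\le e^h$, so these polynomials have height at most $h$.

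Let $\Sigma$ be the family of all sets of $k$ index pairs $(i,j)$ that select two factors of one of $F_1,\dots,F_m$ and one factor of each of the others. Its cardinality is $m\binom d2d^{m-1}$. For $\sigma\in\Sigma$, let $D_\sigma$ be the determinant of the $k\times k$ coefficient matrix of the selected polynomials. We claim that, for some $p_0$ and all large $h$, the following properties hold simultaneously with positive probability:
\begin{enumerate}
\item all $D_\sigma$ are nonzero, and the system has exactly $d^m$ zeros in $\C^m$;
\item $\rad(D_\sigma)>Q^{k-2\varepsilon}$ for all $\sigma$;
\item no prime $p\ge p_0$ divides both $D_\sigma$ and $D_{\sigma'}$, for $\sigma\ne\sigma'$.
\end{enumerate}

With probability $1-O(1/Q)$, all $D_\sigma$ are nonzero and each of the $d^m$ linear systems
\begin{equation}\label{eq:linear}
L_{1,j_1}=\cdots=L_{m,j_m}=0
\end{equation}
has a unique solution. These solutions are then distinct, since a coincidence would force some $D_\sigma$ to vanish. This gives the first property.

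For the second one, we use Rankin's trick. The series
\[\sum_{a\ge1}\frac1{a^{\varepsilon/k}\rad(a)}=\prod_p\Big(1+\frac1{p\,(p^{\varepsilon/k}-1)}\Big)\]
converges. Hence only $O(Q^{k-\varepsilon})$ nonzero integers $a$ satisfy both $|a|\le k!\,Q^k$ and $\rad(a)\le Q^{k-2\varepsilon}$. By Fact~\ref{fact:det}, $D_\sigma$ is one of them with probability $O(Q^{-\varepsilon}\ln Q)$.

Finally, as polynomials in the coefficients, the $D_\sigma$ are irreducible and involve different sets of variables, so they are pairwise coprime. By Fact~\ref{fact:sieve}, we can choose $p_0$ so that the third property holds with probability at least $1/2$ for large $h$. The claim is proved.

Take a system with these three properties, and let $p$ be a good prime. The zero-set modulo $p$ is a cylinder over a subset of $\overline{\F_p}^{\,m}$, and it has dimension $n-m$ and degree $d^m$. This subset thus consists of exactly $d^m$ points. It is also the union of the solution sets of the $d^m$ systems~\eqref{eq:linear}, so each of these has a unique solution modulo $p$, and the solutions are distinct.

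Now let $\sigma\in\Sigma$, and set aside one of the two selected factors that come from the same $F_i$. Modulo $p$, the $m$ remaining polynomials have a unique common zero, so they are linearly independent. The polynomial set aside does not vanish at this zero, so it is not in their span. Hence $p$ does not divide $D_\sigma$.

All prime factors of all $D_\sigma$ are therefore bad, and the last two properties give
\[\beta(n,s,d,h)\ge|\Sigma|\Big((k-2\varepsilon)\ln Q-\sum_{p<p_0}\ln p\Big).\]
We have $\ln Q\sim h/d$ as $h\to\infty$, and $|\Sigma|\,k/d=m(m+1)(d-1)d^{m-1}/2$. Letting $\varepsilon$ tend to zero concludes the proof.
\end{proof}

\subsection{Moderate heights}

The next bound is weaker by a factor of order $n^2$, but it is uniform in all parameters.

\begin{proposition}\label{prop:uniform}
If $s\ge n+1$ and $h\ge d\ln d$, then $\beta(n,s,d,h)\ge\frac12d^n(h-n\ln d-5)$.
\end{proposition}

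\begin{proof}
We may assume that $h>n\ln d+5$. Set $Q=\lfloor e^h\rfloor$, so that $Q>d^n$. For $b\in\{1,\dots,Q\}$, consider
\[F_i=\prod_{j=0}^{d-1}(X_i-j)\quad(1\le i\le n),\qquad F_{n+1}=b+X_1+dX_2+\cdots+d^{n-1}X_n,\]
with $F_i=F_1$ for $i>n+1$. These polynomials have height at most $h$. On the common zeros of $F_1,\dots,F_n$, the values of $F_{n+1}$ are $b,b+1,\dots,b+d^n-1$. So $V$ is empty, and every prime that divides one of these values is bad.

A prime $p$ with $d^n<p\le Q$ is thus bad for at least $d^n\lfloor Q/p\rfloor\ge d^nQ/(2p)$ choices of $b$. Averaging over $b$, and using Mertens' estimate $|\sum_{p\le x}(\ln p)/p-\ln x|\le2$, we get
\[\beta(n,s,d,h)\ge\frac{d^n}2\sum_{d^n<p\le Q}\frac{\ln p}p\ge\frac{d^n}2(\ln Q-n\ln d-4).\]
The result follows from $\ln Q\ge h-1$.
\end{proof}

\section{Numerical comparison}

Table~\ref{tab:compare} evaluates the first bound of Theorem~\ref{theo:main} for some of the parameters considered in~\cite[Section~6]{ElSc26}. The values of the two earlier bounds are quoted from that reference. The one from~\cite{DOSS19} applies only when $V$ is finite.

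\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$n$ & $d$ & \cite{DOSS19} & \cite{ElSc26} & Theorem~\ref{theo:main}\\
\hline
2 & 2 & $2.4\times10^{5}$ & $4.4\times10^{8}$ & $6.2\times10^{2}$\\
5 & 2 & $2.5\times10^{8}$ & $3.4\times10^{13}$ & $2.6\times10^{4}$\\
10 & 2 & $1.6\times10^{13}$ & $1.3\times10^{20}$ & $3.3\times10^{6}$\\
50 & 2 & $1.2\times10^{50}$ & $3.4\times10^{61}$ & $1.1\times10^{20}$\\
3 & 5 & $5.5\times10^{10}$ & $1.4\times10^{15}$ & $5.2\times10^{4}$\\
3 & 20 & $2.2\times10^{17}$ & $2.7\times10^{22}$ & $5.1\times10^{6}$
\end{tabular}
\caption{Upper bounds on $h(\Delta)$ for $s=5$ and $h=10$, rounded to two digits.}
\label{tab:compare}
\end{table}

\begin{thebibliography}{99}

\bibitem{AGS26} R.~Andrews, A.~Garg, and \'E.~Schost. Hilbert's Nullstellensatz is in the counting hierarchy. arXiv:2602.17904, 2026.

\bibitem{BeBr26} O.~Becker and E.~Breuillard. Uniform expansion in finite groups of Lie type. arXiv:2608.00755, 2026.

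\bibitem{Canny90} J.~Canny. Generalised characteristic polynomials. {\em J. Symbolic Comput.}, 9:241--250, 1990.

\bibitem{DKS13} C.~D'Andrea, T.~Krick, and M.~Sombra. Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:549--627, 2013.

\bibitem{DOSS19} C.~D'Andrea, A.~Ostafe, I.~E. Shparlinski, and M.~Sombra. Reductions modulo primes of systems of polynomial equations and algebraic dynamical systems. {\em Trans. Amer. Math. Soc.}, 371:1169--1198, 2019.

\bibitem{DwRo79} B.~Dwork and P.~Robba. On natural radii of $p$-adic convergence. {\em Trans. Amer. Math. Soc.}, 256:199--213, 1979.

\bibitem{Ekedahl91} T.~Ekedahl. An infinite version of the Chinese remainder theorem. {\em Comment. Math. Univ. St. Paul.}, 40:53--59, 1991.

\bibitem{ElSc26} J.~Elliott and \'E.~Schost. Primes of bad reduction for systems of polynomial equations. arXiv:2603.02279, 2026.

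\bibitem{Erne00} R.~Ern\'e. Reducibility mod $p$ of integral closed subschemes in projective spaces -- an application of arithmetic B\'ezout. arXiv:math/0003245, 2000.

\bibitem{GOS25} A.~Garg, R.~Oliveira, and N.~Saxena. Primes via zeros: interactive proofs for testing primality of natural classes of ideals. arXiv:2503.20071, 2025.

\bibitem{SGA2} A.~Grothendieck. {\em Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}. North-Holland, 1968.

\bibitem{SGA1} A.~Grothendieck. {\em Rev\^etements \'etales et groupe fondamental (SGA 1)}. Lecture Notes in Math. 224. Springer, 1971.

\bibitem{HoHu94} M.~Hochster and C.~Huneke. Indecomposable canonical modules and connectedness. {\em Contemp. Math.}, 159:197--208, 1994.

\bibitem{HoPe52} W.~V.~D. Hodge and D.~Pedoe. {\em Methods of Algebraic Geometry}, volume~II. Cambridge University Press, 1952.

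\bibitem{Ierardi89} D.~Ierardi. Quantifier elimination in the theory of an algebraically-closed field. In {\em Proc. 21st STOC}, pages 138--147. ACM, 1989.

\bibitem{Jouanolou91} J.-P. Jouanolou. Le formalisme du r\'esultant. {\em Adv. Math.}, 90:117--263, 1991.

\bibitem{Liu21} C.~Liu. Fibres non r\'eduites d'un sch\'ema arithm\'etique. {\em Math. Z.}, 299, 2021. arXiv:1609.08979.

\bibitem{Poonen03} B.~Poonen. Squarefree values of multivariable polynomials. {\em Duke Math. J.}, 118:353--373, 2003.

\bibitem{PoRy12} A.~Poteaux and M.~Rybowicz. Good reduction of Puiseux series and applications. {\em J. Symbolic Comput.}, 47:32--63, 2012.

\bibitem{Shparlinski10} I.~E. Shparlinski. Some counting questions for matrices with restricted entries. {\em Linear Algebra Appl.}, 432:155--160, 2010.

\bibitem{Sombra04} M.~Sombra. The height of the mixed sparse resultant. {\em Amer. J. Math.}, 126:1253--1260, 2004. Numbering as in arXiv:math/0211449.

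\end{thebibliography}

\end{document}
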